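\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\JP}{J^{\bd}_{\mathrm P}}
\newcommand{\JL}{J^{\bd}_{\mathrm L}}
\newcommand{\Imin}{I_{\min}}
\newcommand{\Imax}{I_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Quickest Change Detection under Transient Dynamics:\\[2pt]
A Short Proof of Asymptotic Optimality}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A change in distribution that passes through several transient phases of unknown lengths is to be detected quickly, subject to a constraint on the average run length (ARL) to false alarm. Zou, Fellouris and Veeravalli showed that the dynamic CuSum algorithm and its weighted version are first-order asymptotically optimal for this problem under the criteria of Lorden and Pollak. A short, self-contained proof of their theorem is given. It rests on Markov's inequality, geometric series and one change of measure, and it treats both algorithms, any number of phases and all regimes of the durations at once. The proof also gives two strengthenings: the optimality is uniform in the durations, and the dynamic CuSum algorithm needs no regeneration condition.
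\end{abstract}

\section{Introduction}

In quickest change detection (QCD), observations arrive one at a time and their distribution changes at an unknown moment. An alarm should be raised soon after that moment and rarely before it. The classical theory \cite{page,lorden,pollak} has a single post-change distribution. In some applications, such as the detection of power line outages \cite{rovatsos}, the system settles into its final distribution only after passing through several others, and the time spent in each is unknown.

Two rules for this setting are the dynamic CuSum (D-CuSum) algorithm of Rovatsos et al.\ \cite{rovatsos} and the weighted dynamic CuSum (WD-CuSum) algorithm of Zou, Fellouris and Veeravalli \cite{zfv}. The main result of \cite{zfv}, Theorem~7, says that both minimize the worst-case average detection delay (WADD) to first order, however the transient durations scale with the ARL. This paper gives a simpler proof of that result.

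\subsection{Related Work}

The proof in \cite{zfv} adapts the method of Lai \cite{lai}. For the lower bound on the delay, it selects a window in which a false alarm is unlikely, changes measure at the stopping time, and applies a maximal form of the law of large numbers to each phase. For the upper bound, it uses the Markov structure of the statistics to identify the worst change-point, and then cuts the observations into independent blocks of two sizes. Each bound is split into two cases. The arguments are written out for one transient phase, and the general proofs are omitted.

False alarms are handled in \cite{zfv} by two further arguments: a Shiryaev--Roberts martingale for WD-CuSum, and regeneration cycles for D-CuSum. The second requires a tail condition on the regeneration time, which can fail \cite[Example~2]{zfv}. The survey \cite{survey} accordingly records the optimality of D-CuSum as conditional.

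Later work on related models largely keeps Lai's scheme. It is used for events spreading in a network in \cite{zvlt}, and its lower-bound half is used for composite pre-change classes in \cite{ram}. Liang, Tartakovsky and Veeravalli \cite{ltv} study non-stationary post-change observations. They assume a left-tail condition and a maximal right-tail condition on the log-likelihood ratio, and express the optimal delay through the inverse of the cumulative Kullback--Leibler (KL) divergence. We borrow this description of the delay.

The other tools used here also have precedents. Changing measure at a deterministic time is the usual route to the strong converse of Stein's lemma, and it appears for change detection in \cite{predictive}. Our summation over change-points is an averaged form of Lai's selection of a window. The passage from a fixed-time tail bound to an ARL bound of the form $e^b/\mathrm{poly}(b)$ occurs, for a different statistic, in \cite[Theorem~1]{zvlt}. Delay bounds based on summable left tails are developed in \cite{tartakovsky,pt}. The first half of Lemma~\ref{lem:main} is a crude version of the classical exponential bound on the maximum of a random walk with negative drift \cite{kingman}. No result from these papers is assumed below.

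\subsection{Main Contributions}

The first contribution is to derive both delay bounds from one estimate. The log-likelihood ratio of the first $n$ post-change observations never falls below its mean by more than $\epsilon n+R$, where $R$ is a random variable whose expectation is bounded independently of the durations. The upper bound on the delay follows by solving a linear inequality along each sample path. The lower bound follows by summing one inequality over all change-points. No law of large numbers, martingale theorem, block partition or distinction between regimes is needed, and the conclusions are uniform in the durations.

The second contribution is a single false alarm bound for both algorithms, obtained from a product of geometric series. It holds whether or not the statistic regenerates, and so makes the optimality of D-CuSum unconditional. We have not seen this consequence stated before.

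\subsection{Paper Organization}

Sections~\ref{sec:model} and~\ref{sec:alg} recall the model and the two algorithms. Section~\ref{sec:arl} treats false alarms, Section~\ref{sec:asym} treats the delay and states the optimality theorem, and Section~\ref{sec:con} concludes. The proofs of the bounds are in the Appendix.

\section{Problem Model}\label{sec:model}

Let $L\geq2$, and let $f_0,f_1,\ldots,f_L$ be known densities with respect to a common measure. As in \cite{zfv}, the only assumption on them is that
\[
0<I_i:=\int f_i\log\frac{f_i}{f_0}<\infty,\qquad 1\leq i\leq L.
\]
The change-point $v\geq1$ and the durations $\bd=(d_1,\ldots,d_{L-1})\in\{0,1,\ldots,\infty\}^{L-1}$ are deterministic and unknown. We put $d_L=\infty$. Under $\mP_v^{\bd}$, the observations $X_1,X_2,\ldots$ are independent; the first $v-1$ have density $f_0$, the next $d_1$ have density $f_1$, the next $d_2$ have density $f_2$, and so on. Under $\mP_\infty$ they are i.i.d.\ with density $f_0$.

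Let $\mathcal F_k=\sigma(X_1,\ldots,X_k)$. For $\gamma>1$, let $\mathcal C_\gamma$ be the class of stopping times $\tau$, with values in $\{1,2,\ldots,\infty\}$, whose ARL $\mE_\infty[\tau]$ is at least $\gamma$. The WADD in the sense of Pollak \cite{pollak} and of Lorden \cite{lorden} are, respectively,
\[
\JP(\tau)=\sup_{v\geq1}\mE_v^{\bd}[\tau-v\mid\tau\geq v],\qquad
\JL(\tau)=\sup_{v\geq1}\operatorname{ess\,sup}\mE_v^{\bd}[(\tau-v)^+\mid\mathcal F_{v-1}].
\]
The first supremum runs over those $v$ for which $\{\tau\geq v\}$ has positive probability. This event belongs to $\mathcal F_{v-1}$, so $\JP(\tau)\leq\JL(\tau)$.

\subsection{Notation}

Write $\Imin=\min_iI_i$, $\Imax=\max_iI_i$ and $Z_i=\log(f_i/f_0)$, with $\log0=-\infty$. Since $I_i<\infty$, we have $f_0(X_k)>0$ almost surely under each of the measures above. Given $v$ and $\bd$, let $i(j)$ be the phase of the $j$th post-change observation, and set
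\[
S_n=\sum_{j=1}^nZ_{i(j)}(X_{v+j-1}),\qquad
M(n)=\mE_v^{\bd}[S_n]=\sum_{j=1}^nI_{i(j)},\qquad n\geq0.
\]
Then $e^{S_n}$ is the density of $\mP_v^{\bd}$ with respect to $\mP_\infty$ on $\mathcal F_{v+n-1}$. Extend $M$ to $[0,\infty)$ by linear interpolation, so that
\begin{equation}\label{eq:slope}
\Imin(t-s)\leq M(t)-M(s)\leq\Imax(t-s),\qquad 0\leq s\leq t.
\end{equation}
We write $x\sim y$ if $x/y\to1$.

\section{The Algorithms}\label{sec:alg}

Let $\bmm=(m_1,\ldots,m_L)$ be a vector of nonnegative integers with sum $|\bmm|\leq k$. Cut the last $|\bmm|$ of the observations $X_1,\ldots,X_k$ into consecutive segments of lengths $m_1,\ldots,m_L$. The likelihood ratio for the hypothesis that these segments are the $L$ phases is
\[
\Gamma(k,\bmm)=\prod_{i=1}^L\ \prod_{j\in\text{segment }i}\frac{f_i(X_j)}{f_0(X_j)}.
\]
The statistics below are the positive parts of those in \cite{zfv}, indexed by the lengths of the phases instead of their starting times. For a threshold $b>0$ the stopping rules are the same. Both statistics can be computed recursively \cite{rovatsos,zfv}, but we do not use this.

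\subsection{D-CuSum}

The D-CuSum algorithm maximizes over all segmentations:
\[
\widehat W[k]=\max_{|\bmm|\leq k}\log\Gamma(k,\bmm),\qquad
\widehat\tau(b)=\inf\{k\geq1:\widehat W[k]>b\}.
\]

\subsection{WD-CuSum}

The WD-CuSum algorithm has parameters $\rho_1,\ldots,\rho_{L-1}\in(0,1)$ and gives a segmentation the weight
\[
w(\bmm)=\prod_{i=1}^{L-1}(1-\rho_i)^{m_i}\rho_i^{\mathbf 1\{m_{i+1}+\cdots+m_L\geq1\}}.
\]
Its statistic and stopping time are
\[
\widetilde W[k]=\max_{|\bmm|\leq k}\log\big(w(\bmm)\Gamma(k,\bmm)\big),\qquad
\widetilde\tau(b)=\inf\{k\geq1:\widetilde W[k]\geq b\}.
\]

From now on, $(W,\tau_b)$ stands for either $(\widehat W,\widehat\tau(b))$ or $(\widetilde W,\widetilde\tau(b))$. For D-CuSum put $\kappa=\eta=0$, and for WD-CuSum put
\[
\kappa=\sum_{i<L}|\log\rho_i|,\qquad \eta=\max_{i<L}|\log(1-\rho_i)|,
\]
so that $e^{-\kappa-\eta|\bmm|}\leq w(\bmm)\leq1$. For both algorithms, all $v,\bd$, and all $k,n\geq1$,
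\begin{equation}\label{eq:sandwich}
W[k]\leq\widehat W[k],\qquad W[v+n-1]\geq S_n-\kappa-\eta n.
\end{equation}
The second inequality comes from the true segmentation $m_i=\#\{j\leq n:i(j)=i\}$, for which $\Gamma(v+n-1,\bmm)=e^{S_n}$.

\section{Lower Bound on the ARL}\label{sec:arl}

Let $H_i=1-\int\sqrt{f_0f_i}=\frac12\int(\sqrt{f_0}-\sqrt{f_i})^2$. This is positive because $I_i>0$.

\begin{proposition}\label{prop:arl}
For either algorithm, any weights and any $b>2$,
\[
\mE_\infty[\tau_b]\geq A\,\frac{e^b}{b^L},\qquad\text{where } A=\frac1{2e}\prod_{i=1}^L(2H_i).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:arl}.
\end{proof}

\begin{corollary}\label{cor:b}
Let $b$ be the smallest number in $[3,\infty)$ with $Ae^b/b^L\geq\gamma$. Then $\tau_b\in\mathcal C_\gamma$, and $b\sim\log\gamma$ as $\gamma\to\infty$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:arl} gives the first claim. For the second, $b\to\infty$, and $b-L\log b=\log(\gamma/A)$ for large $\gamma$.
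\end{proof}

\begin{remark}
For D-CuSum, \cite[Proposition~1]{zfv} gives a bound of order $e^b/b^{L+1}$ under the regeneration condition. For WD-CuSum, \cite[Theorem~1]{zfv} gives $e^b/2$, which is sharper than Proposition~\ref{prop:arl}. First-order optimality does not need the sharper bound, and the results below apply to every threshold $b\sim\log\gamma$ that meets the ARL constraint, however it is found.
\end{remark}

\section{Asymptotic Analysis}\label{sec:asym}

Let $K=K(\gamma,\bd)$ be the time at which the cumulative KL divergence reaches $\log\gamma$:
\[
M(K)=\log\gamma.
\]
By \eqref{eq:slope}, $K\geq(\log\gamma)/\Imax$, so $K\to\infty$ as $\gamma\to\infty$, uniformly in $\bd$. We compare all delays with $K$. The scaling of the durations enters only at the end, when $K$ is evaluated.

\subsection{Asymptotic Universal Lower Bound on the WADD}

\begin{theorem}\label{thm:lower}
As $\gamma\to\infty$, uniformly in $\bd$,
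\[
\inf_{\tau\in\mathcal C_\gamma}\JP(\tau)\geq K(1-o(1)).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The proof shows that a rule with a shorter delay has too high a conditional probability of false alarm in every window. Summing over the windows bounds its ARL.

\subsection{Asymptotic Upper Bound on the WADD}

The threshold and the weights now depend on $\gamma$. For WD-CuSum we impose the condition of \cite{zfv},
\begin{equation}\label{eq:rho}
\rho_i\to0\quad\text{and}\quad\frac{\log\rho_i}{b}\to0,\qquad1\leq i\leq L-1,
\end{equation}
which holds, for example, when $\rho_i=1/b$. Thus $\eta\to0$ and $\kappa=o(b)$ for both algorithms.

\begin{theorem}\label{thm:upper}
Let $b\sim\log\gamma$, and assume \eqref{eq:rho} in the case of WD-CuSum. As $\gamma\to\infty$, uniformly in $\bd$,
\[
\JL(\tau_b)\leq K(1+o(1)).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
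\end{proof}

The proof bounds the delay by a function of the post-change observations alone, so the worst change-point and the worst past need not be identified.

\subsection{Asymptotic Optimality}

The next theorem contains both parts of \cite[Theorem~7]{zfv}, and hence also its case $L=2$, \cite[Theorem~4]{zfv}.

\begin{theorem}\label{thm:main}
Let $\tau_b$ be the D-CuSum rule, or the WD-CuSum rule with weights satisfying \eqref{eq:rho}. Let $b\sim\log\gamma$ be any threshold with $\tau_b\in\mathcal C_\gamma$; by Corollary~\ref{cor:b}, such a threshold always exists.
\begin{enumerate}
\item[(i)] As $\gamma\to\infty$, uniformly in $\bd$,
\[
\JL(\tau_b)\sim\inf_{\tau\in\mathcal C_\gamma}\JL(\tau)\sim
\JP(\tau_b)\sim\inf_{\tau\in\mathcal C_\gamma}\JP(\tau)\sim K.
\]
\item[(ii)] Suppose that $\bd$ varies with $\gamma$ so that $d_iI_i/\log\gamma\to c_i\in[0,\infty]$ for $i<L$. Put $c_L=\infty$ and $h=\min\{j:c_1+\cdots+c_j\geq1\}$. Then each quantity in (i) is asymptotic to
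\[
\log\gamma\left(\sum_{i=1}^{h-1}\frac{c_i}{I_i}+\frac{1-\sum_{i=1}^{h-1}c_i}{I_h}\right).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The four delays in (i) lie between $\inf_{\tau\in\mathcal C_\gamma}\JP(\tau)$ and $\JL(\tau_b)$, so (i) follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.

For (ii), let $a_0=0$ and $a_i=\min\{1,(d_1I_1+\cdots+d_iI_i)/\log\gamma\}$. On its way from $0$ to $\log\gamma$, the function $M$ gains $(a_i-a_{i-1})\log\gamma$ in phase $i$, where its slope is $I_i$. Therefore
\[
\frac K{\log\gamma}=\sum_{i=1}^L\frac{a_i-a_{i-1}}{I_i}.
\]
Finally, $a_i\to c_1+\cdots+c_i$ for $i<h$, and $a_i\to1$ for $i\geq h$.
\end{proof}

\section{Conclusions}\label{sec:con}

Whenever the KL divergences are positive and finite, D-CuSum and WD-CuSum are first-order optimal, uniformly in the transient durations. The regimes identified in \cite{zfv} are the linear pieces of the function $M^{-1}$, and the probabilistic arguments use only the bounds \eqref{eq:slope} on the slope of $M$. As in \cite{zfv}, lower-order terms of the delay are not determined.

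\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of Proposition~\ref{prop:arl}}\label{app:arl}

Put $s=1-1/b$. By the weighted arithmetic--geometric mean inequality,
\[
\varphi_i:=\mE_\infty\big[e^{sZ_i(X_1)}\big]
=\int f_i^{\,1-2/b}\big(\sqrt{f_0f_i}\big)^{2/b}
\leq1-\frac2b+\frac2b\int\sqrt{f_0f_i}
=1-\frac{2H_i}b.
\]
Bound the maximum over segmentations by a sum and use independence. For every $k$,
\[
\mE_\infty\big[e^{s\widehat W[k]}\big]
\leq\sum_{|\bmm|\leq k}\mE_\infty\big[\Gamma(k,\bmm)^s\big]
=\sum_{|\bmm|\leq k}\prod_{i=1}^L\varphi_i^{m_i}
\leq\prod_{i=1}^L\frac1{1-\varphi_i}
\leq\prod_{i=1}^L\frac b{2H_i}.
\]
By \eqref{eq:sandwich} and Markov's inequality,
\[
\mP_\infty(\tau_b=k)\leq\mP_\infty(\widehat W[k]\geq b)\leq e^{1-b}\prod_{i=1}^L\frac b{2H_i}=:\beta.
\]
Hence $\mP_\infty(\tau_b>t)\geq1-\beta t$ for all $t\geq0$, and
\[
\mE_\infty[\tau_b]\geq\int_0^{1/\beta}(1-\beta t)\,dt=\frac1{2\beta}=A\,\frac{e^b}{b^L}.\tag*{$\square$}
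\]

\section{A Useful Lemma}\label{app:lemma}

\begin{lemma}\label{lem:main}
For each $\epsilon>0$ there is a finite constant $r_\epsilon$, independent of $v$ and $\bd$, such that
\begin{equation}\label{eq:R}
R:=\sup_{n\geq0}\{M(n)-\epsilon n-S_n\}\geq0\qquad\text{satisfies}\qquad\mE_v^{\bd}[R]\leq r_\epsilon.
\end{equation}
Moreover, for every integer $n\geq0$ and every $u>0$,
\begin{equation}\label{eq:right}
\mP_v^{\bd}\big(S_n>M(n)+u\big)\leq\frac{\epsilon n+r_\epsilon}u.
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ have density $f_i$, and put $Y_i=I_i-\epsilon-Z_i(X)$. Then $\mE[Y_i]=-\epsilon$ and $\mE[e^{Y_i}]=e^{I_i-\epsilon}\int_{\{f_i>0\}}f_0<\infty$. As $\theta$ decreases from $1$ to $0$, the quotient $(e^{\theta Y_i}-1)/\theta$ decreases from the integrable variable $e^{Y_i}-1$ to $Y_i$. By monotone convergence its expectation is negative for all small $\theta$. We can therefore fix $\theta>0$ with $q:=\max_i\mE[e^{\theta Y_i}]<1$.

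Now $M(n)-\epsilon n-S_n$ is a sum of $n$ independent variables, each distributed as one of the $Y_i$. Bounding the supremum by a sum gives
\[
\theta\,\mE_v^{\bd}[R]\leq\mE_v^{\bd}\big[e^{\theta R}\big]
\leq\sum_{n\geq0}\mE_v^{\bd}\big[e^{\theta(M(n)-\epsilon n-S_n)}\big]
\leq\sum_{n\geq0}q^n.
\]
This is \eqref{eq:R}, with $r_\epsilon=1/(\theta(1-q))$.

The variable $S_n-M(n)+\epsilon n+R$ is nonnegative, is at least $S_n-M(n)$, and has mean at most $\epsilon n+r_\epsilon$. Markov's inequality gives \eqref{eq:right}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Fix $\delta\in(0,1)$ and $\epsilon>0$, and set
\[
n=\lfloor(1-\delta)K\rfloor,\qquad u=\tfrac12\delta\Imin K,\qquad p=\frac{\epsilon K+r_\epsilon}u.
\]
Take $\gamma$ large enough that $n\geq1$ for every $\bd$. By \eqref{eq:slope}, $M(n)\leq\log\gamma-2u$. So \eqref{eq:right} gives $\mP_v^{\bd}(S_n>\log\gamma-u)\leq p$ for every $v$.

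Let $\tau\in\mathcal C_\gamma$. We may assume that $J=\JP(\tau)$ is finite. The event $\{\tau\geq v\}\in\mathcal F_{v-1}$ is independent of $S_n$ and has the same probability under $\mP_v^{\bd}$ and $\mP_\infty$. The event $B_v=\{v\leq\tau<v+n\}$ belongs to $\mathcal F_{v+n-1}$, on which the likelihood ratio is $e^{S_n}$. Hence
\begin{align*}
\mP_\infty(\tau\geq v)
&\leq\mP_v^{\bd}(\tau\geq v+n)
+\mP_v^{\bd}(\tau\geq v,\ S_n>\log\gamma-u)
+\mP_v^{\bd}(B_v,\ S_n\leq\log\gamma-u)\\
&\leq\frac Jn\,\mP_\infty(\tau\geq v)+p\,\mP_\infty(\tau\geq v)+\gamma e^{-u}\,\mP_\infty(B_v).
\end{align*}
The three terms are bounded by Markov's inequality, independence and the change of measure, in that order. Rearranging,
\[
\Big(1-p-\frac Jn\Big)^{+}\,\mP_\infty(\tau\geq v)\leq\gamma e^{-u}\,\mP_\infty(B_v).
\]
Sum this over $v\geq1$. On the left, $\sum_v\mP_\infty(\tau\geq v)=\mE_\infty[\tau]\geq\gamma$. On the right, $\sum_v\mP_\infty(B_v)\leq n$, because at most $n$ of the events $B_v$ occur together. Thus $1-p-J/n\leq ne^{-u}$, and so
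\[
\frac JK\geq\frac nK\big(1-p-ne^{-u}\big).
\]
The right side does not involve $\tau$, and it depends on $(\gamma,\bd)$ only through $K$. As $K\to\infty$ it tends to $(1-\delta)\big(1-2\epsilon/(\delta\Imin)\big)$. Let $\epsilon\to0$ and then $\delta\to0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Fix $\epsilon\in(0,\Imin)$, and take $\gamma$ large enough that $\epsilon+\eta<\Imin$. Fix $v$ and $\bd$, and let $R$ be as in \eqref{eq:R}. If $n$ is an integer with $K\leq n\leq\tau_b-v$, then no alarm has been raised by time $v+n-1$. By \eqref{eq:sandwich}, \eqref{eq:R} and \eqref{eq:slope},
\begin{align*}
b\geq W[v+n-1]
&\geq M(n)-R-\kappa-(\epsilon+\eta)n\\
&\geq\log\gamma+\Imin(n-K)-R-\kappa-(\epsilon+\eta)n.
\end{align*}
Solving for $n$,
\[
n\leq N:=\frac{\Imin K+|b-\log\gamma|+\kappa+R}{\Imin-\epsilon-\eta}.
\]
This holds for every such $n$, and $N\geq K$, so $(\tau_b-v)^+\leq N$. The variable $R$ is a function of $X_v,X_{v+1},\ldots$ and is therefore independent of $\mathcal F_{v-1}$. Taking conditional expectations and then the supremum over $v$,
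\[
\JL(\tau_b)\leq\frac{\Imin K+|b-\log\gamma|+\kappa+r_\epsilon}{\Imin-\epsilon-\eta}.
\]
We have $\eta\to0$, $|b-\log\gamma|+\kappa+r_\epsilon=o(\log\gamma)$ and $K\geq(\log\gamma)/\Imax$. So the right side, divided by $K$, tends to $\Imin/(\Imin-\epsilon)$ uniformly in $\bd$. Let $\epsilon\to0$. \hfill$\square$

\end{document}
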